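\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}

\title{Nonarchimedean zeros of systems of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Artin's conjecture, systems of quadratic forms, local fields, determinantal varieties, Gauss sums}
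\subjclass[2020]{11E08, 11D72, 11D88, 11T23, 14M12}

\begin{abstract}
Let $K$ be a $p$--adic field whose residue field has $q$ elements. Artin's conjecture predicts that $r$ quadratic forms over $K$ in more than $4r$ variables have a nontrivial common zero. We prove this for $q\ge 3^{r+5}$, in every residue characteristic, improving Heath-Brown's condition $q\ge(2r)^r$. We also show that, for each fixed $\alpha>4$, any $r$ forms in at least $\alpha r$ variables have a nontrivial zero once $q$ exceeds a polynomial in $r$. Both results rest on a new count of the forms of given rank in the reduction of a minimal model. For small residue fields the conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Artin's conjecture for quadratic forms}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $\cO$, uniformizer $\varpi$ and residue field $k=\F_q$. We write $\beta(r;K)$ for the largest $n$ such that there are $r$ quadratic forms on $K^n$ whose only common zero is the origin. Taking $r$ quaternion norm forms in disjoint sets of variables gives $\beta(r;K)\ge4r$. Artin's conjecture for systems of quadratic forms asserts that
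\[
 \beta(r;K)=4r .
\]
The corresponding prediction for higher degree fails already for quartic forms~\cite{Ter}, but no counterexample is known in the quadratic case. We refer to \cite{HBsurvey} for a survey.

The case $r=1$ is classical, and the case $r=2$ is due to Dem'yanov~\cite{Dem}, see also \cite{BLM}. For $r=3$, Schuur~\cite{Schuur} proved the conjecture when $q\ge11$, refining work of Birch and Lewis~\cite{BL}. For general $r$, the theorem of Ax and Kochen~\cite{AK} applies when $p$ is large in terms of $r$ and $[K:\Q_p]$. Upper bounds of order $r^2$, valid for all $K$, were given by Leep~\cite{Leep84} and Martin~\cite{Mar}.

The closest earlier work is that of Heath-Brown~\cite{HB}, who proved that $\beta(r;K)=4r$ whenever
\[
 q\ge(2r)^r .
\]
This condition involves only the size of the residue field. Leep~\cite{Leep13} used that feature to determine the $u$--invariant of $p$--adic function fields.

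\subsection{An exponential threshold}

Our main result lowers the threshold from superexponential to exponential in $r$. It is proved in Section~\ref{se:exact}.

\begin{thm}\label{th:A}
If $q\ge3^{r+5}$, then any $r$ quadratic forms over $K$ in more than $4r$ variables have a nontrivial common zero. That is, $\beta(r;K)=4r$.
\end{thm}

This improves on $(2r)^r$ for every $r\ge5$.

\begin{example}
Ten quadratic forms in $41$ variables have a nontrivial zero over $\Q_p$ for all $p>3^{15}\approx1.4\cdot10^7$. The bound $(2r)^r$ is about $10^{13}$ in this case.
\end{example}

Applying the theorem to an extension of $K$, we see that a degree linear in $r$ is always enough to produce a zero.

\begin{cor}
Let $K$ be any $p$--adic field. Then $r$ quadratic forms over $K$ in more than $4r$ variables have a nontrivial common zero in every unramified extension of degree at least $(r+5)\log3/\log q$.
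\end{cor}

\subsection{Residue fields of polynomial size}

With slightly more variables, the threshold becomes polynomial. The next result is proved in Section~\ref{se:poly}.

\begin{thm}\label{th:B}
Let $n>4r$ and assume that
\[
 q^{\,1-4r/n}\ge9n^2 .
\]
Then any $r$ quadratic forms over $K$ in $n$ variables have a nontrivial common zero.
\end{thm}

For instance, $8r$ variables suffice if $q\ge(24r)^4$. Theorem~\ref{th:B} also shows that Artin's value is asymptotically correct as soon as $\log q/\log r\to\infty$.

\begin{cor}
If $q\ge(15r)^{10}$, then
\[
 4r\ \le\ \beta(r;K)\ <\ 4r+10\,r\,\frac{\log(15r)}{\log q} .
\]
\end{cor}

\begin{proof}
Put $y:=10r\log(15r)/\log q\le r$ and $n:=4r+\lceil y\rceil\le5r$. Then $(1-4r/n)\log q\ge2\log(15r)\ge2\log(3n)$, so $\beta(r;K)\le n-1$.
\end{proof}

\subsection{Counting forms of given rank}

The overall strategy is that of \cite{HB}. One passes to a minimal model, in the tradition of \cite{BLM,Schmidt}, and uses Gauss sums to find a nonsingular zero of its reduction. This requires a bound for the number of linear combinations $Q_\lambda$ of the reduced forms that have a given rank $R$. Heath-Brown observed that minimality controls the tangent spaces of the rank locus. Its degree, estimated from the minors that define it, costs a factor of up to $(R+1)^r$.

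We instead slice the incidence variety of the pairs $(\lambda,x)$, with $x$ in the kernel of $Q_\lambda$, by a generic affine space of dimension $R$. The equations are then bilinear, and the degree is a binomial coefficient. In general these equations do not cut out the tangent space of the rank locus, so some minors are still needed. The key point is that minimality limits their number: each one is paid for by a gain of $q^{-1/2}$ (Theorem~\ref{th:ineq}).

The same incidence variety defines the geometric rank of a tensor~\cite{KMZ}. Tangent spaces of determinantal varieties were used to compare notions of tensor rank in \cite{AKZ,CM}.

\subsection{What remains open}

We do not prove the conjecture in the range $q<3^{r+5}$. The examples of Section~\ref{se:example} show two limits of the method. The sum of the absolute values of the Gauss sums can be exponentially large in $r$. Moreover, for $r=q^3+1$, the property of minimal models that we use does not force a nonsingular zero at all.

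\section{Preliminaries}

In this section we fix the notation and collect the standard tools. A bar denotes extension of scalars to an algebraic closure $\bar k$ of $k$, and we put $\e:=q^{-1/2}$.

\subsection{Systems of quadratic forms}

Let $\Lambda:=k^r$ with $r\ge1$, and let $V$ be a finite dimensional $k$--vector space. A \emph{system} $Q$ on $V$ is a linear map $\lambda\mapsto Q_\lambda$ from $\Lambda$ to the quadratic forms on $V$. The polar form of $Q_\lambda$ is
\[
 B_\lambda(x,y):=Q_\lambda(x+y)-Q_\lambda(x)-Q_\lambda(y) .
\]
We denote its kernel by $N_\lambda$ and its rank by $R(\lambda)=\codim N_\lambda$. If $q$ is even, then $B_\lambda$ is alternating and $R(\lambda)$ is even.

A \emph{zero} of $Q$ is a vector $x\in V$ with $Q_\lambda(x)=0$ for all $\lambda$. It is \emph{singular} if $x\in N_\lambda$ for some $\lambda\ne0$.

The following observation lets us treat all characteristics at once.

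\begin{lemma}\label{le:squares}
Let $E$ be a vector space of quadratic forms on $V$ whose polar forms vanish. Then the common zeros of $E$ form a subspace of codimension $\dim E$.
\end{lemma}

\begin{proof}
If $q$ is odd, then $E=0$. If $q$ is even, then squaring is a semilinear bijection from the linear forms onto the quadratic forms with vanishing polar form. So $E$ consists of the squares of a space of linear forms of the same dimension.
\end{proof}

\subsection{Minimal models}

Given subspaces $U\subseteq\Lambda$ and $W\subseteq V$, we say that \emph{$U$ vanishes on $W$} if $Q_\lambda|_W=0$ for all $\lambda\in U$.

\begin{defi}
Let $\theta>2$ be a real number and $a\ge0$ an integer. A system is \emph{$(\theta,a)$--stable} if
\[
 \codim W+a\ \ge\ \theta\dim U
\]
whenever $U$ vanishes on $W$. For $a=0$ we simply say \emph{$\theta$--stable}.
\end{defi}

The restriction of a $\theta$--stable system to a subspace of codimension $a$ is $(\theta,a)$--stable.

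The next proposition is the usual minimization argument, compare \cite{Schmidt,HB}. A proof is included in the appendix.

\begin{prop}\label{pr:minimal}
Let $n>4r$, and suppose that some $r$ quadratic forms on $K^n$ have no nontrivial common zero. Then there is an $\frac n{2r}$--stable system on $k^n$ all of whose zeros are singular.
\end{prop}

\subsection{Gauss sums}

For a subspace $W\subseteq V$, we define the \emph{density of zeros} on $W$ as
\[
 \delta(W):=q^{\,r-\dim W}\,\#\{x\in W\mid x\text{ is a zero of }Q\} .
\]
Fix a nontrivial additive character $\psi$ of $k$ and put
\[
 b(\lambda):=q^{-\dim V}\sum_{x\in V}\psi(Q_\lambda(x)) .
\]

\begin{lemma}\label{le:gauss}
We have $|b(\lambda)|=\e^{R(\lambda)}$ if $Q_\lambda|_{N_\lambda}=0$, and $b(\lambda)=0$ otherwise. Moreover,
\[
 \delta(V)=1+\sum_{\lambda\ne0,\ R(\lambda)\text{ even}}b(\lambda) .
\]
\end{lemma}

\begin{proof}
Expanding the square gives
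\[
 |b(\lambda)|^2=q^{-\dim V}\sum_{h\in N_\lambda}\psi(Q_\lambda(h)).
\]
If $Q_\lambda|_{N_\lambda}\ne0$, then $q$ is even and this restriction is the square of a nonzero linear form. It therefore takes all values equally often. This proves the first assertion.

By orthogonality of characters, $\delta(V)=\sum_\lambda b(\lambda)$. If $R(\lambda)$ is odd, then $q$ is odd. Diagonalizing $Q_\lambda$ shows that $b(s\lambda)=\chi(s)b(\lambda)$ for $s\in k^\times$, where $\chi$ is the quadratic character. Hence the terms of odd rank cancel.
\end{proof}

\subsection{Two facts from algebraic geometry}

\subsubsection{Minors}\label{se:minors}
Let $B$ be a symmetric matrix of rank $R$ with kernel $N$. The differentials at $B$ of the minors of size $R+1$ vanish on a matrix $\dot B$ if and only if $\dot B(N,N)=0$. This is immediate in a basis whose last vectors span $N$.

\subsubsection{B\'ezout's inequality}\label{se:bezout}
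Let $f_1,\ldots,f_{r+R}$ be polynomials on $\bar k^r\times\bar k^R$, where $f_i$ has degree at most $d_i$ in the first group of variables and at most $e_i$ in the second. Then the number of isolated common zeros is at most the coefficient of $X^rY^R$ in $\prod_i(d_iX+e_iY)$. See \cite[Example~8.4.2 and \S12.2]{Ful}.

\section{Forms of given rank}\label{se:rank}

Throughout this section, $Q$ is a system on a space $V$ of dimension at most $n$, and we assume that $q>\max\{2,(n+1)r\}$.

\subsection{The type of a form}

To $\lambda\in\Lambda$ we attach the subspaces
\begin{align*}
 U_\lambda&:=\{\mu\in\Lambda\mid B_\mu(N_\lambda,N_\lambda)=0\},\\
 U^0_\lambda&:=\{\mu\in\Lambda\mid Q_\mu|_{N_\lambda}=0\}\ \subseteq\ U_\lambda,\\
 W_\lambda&:=\{x\in N_\lambda\mid Q_\mu(x)=0\text{ for all }\mu\in U_\lambda\} .
\end{align*}
The last one is a subspace by Lemma~\ref{le:squares}. For $x\in\bar N_\lambda$ we also consider
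\[
 T_\lambda(x):=\{\mu\in\bar\Lambda\mid B_\mu(x,\bar N_\lambda)=0\}\ \supseteq\ \bar U_\lambda .
\]
Let $\kappa(\lambda)$ be the least dimension of $T_\lambda(x)$. It is attained on a dense open subset of $\bar N_\lambda$.

\begin{defi}
The \emph{type} of $\lambda$ is the tuple $\tau=(R,m,u,t)$ of nonnegative integers given by
\[
 R:=R(\lambda),\quad u:=\dim U_\lambda,\quad m:=u-\dim U_\lambda^0,\quad t:=\kappa(\lambda)-u .
\]
\end{defi}

We have $m\le u$ and $u+t\le r$. If $\lambda\neq0$, then $u\ge1$, because $\lambda\in U_\lambda$. By Lemma~\ref{le:squares},
\[
 c(\lambda):=\codim W_\lambda=R+m .
\]
For odd $q$ we have $m=0$ and $W_\lambda=N_\lambda$.

Here are the two main results of this section. Their proofs are postponed to Sections~\ref{se:pf-ineq} and~\ref{se:pf-count}.

\begin{thm}\label{th:ineq}
If $Q$ is $(\theta,a)$--stable, then the type of every $\lambda\in\Lambda$ satisfies
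\[
 R+m+a\ \ge\ \theta u+(\theta-1)t .
\]
\end{thm}

\begin{thm}\label{th:count}
Let $\tau=(R,m,u,t)$ be a type and put
\[
 D(\tau):=\gamma\binom{R+r-u-t}{R}(R+1)^t,\qquad\text{where }\gamma:=\frac{q-1}{q-2} .
\]
Then at most $D(\tau)\,q^u$ elements $\lambda\in\Lambda$ have type $\tau$. At most $D(\tau)(2R+1)^mq^{u-m}$ of them satisfy $Q_\lambda|_{N_\lambda}=0$.
\end{thm}

We will use the second theorem in the following form, which is immediate from Lemma~\ref{le:gauss}.

\begin{cor}\label{co:weight}
Define the \emph{weight} of $\tau$ as $w(\tau):=D(\tau)\,\e^{R+m-2u}$. Then
\[
 \sum_{\lambda\text{ of type }\tau}\e^{c(\lambda)}\le w(\tau),\qquad
 \sum_{\lambda\text{ of type }\tau}|b(\lambda)|\le w(\tau)\big((2n+1)\e\big)^m .
\]
\end{cor}

\subsection{Proof of Theorem~\ref{th:ineq}}\label{se:pf-ineq}

We first show that a large generic corank produces a large space of polar forms vanishing on a common subspace.

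\begin{lemma}\label{le:corank}
Let $\lambda\in\Lambda$ and write $N:=N_\lambda$, $\kappa:=\kappa(\lambda)$. There is a $k$--subspace $N'\subseteq N$, of codimension $R'$ in $N$ say, such that
\[
 U':=\{\mu\in\Lambda\mid B_\mu(N',N')=0\}
\]
has dimension at least $\kappa+R'$.
\end{lemma}

\begin{proof}
In this proof all forms are restricted to $N$. The linear map $\bar\Lambda\to\bar N^*$, $\mu\mapsto B_\mu(x,\cdot)$, depends linearly on $x\in\bar N$. Its kernel is $T_\lambda(x)$ and its generic rank is $\rho:=r-\kappa$. Choose $k$--bases and a nonzero minor $\Delta(x)$ of size $\rho$. Cramer's rule provides polynomial maps $\mu_1,\ldots,\mu_\kappa\colon\bar N\to\bar\Lambda$, defined over $k$ and of degree at most $\rho$, whose values form a basis of $T_\lambda(x)$ whenever $\Delta(x)\ne0$. Put $\mu(x,s):=\sum_is_i\mu_i(x)$. Then
\begin{equation}\label{eq:kernel}
 B_{\mu(x,s)}(x,\cdot)=0
\end{equation}
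identically in $x$ and $s$.

Let $R'$ be the generic rank of $B_{\mu(x,s)}$, and let $\Delta'(x,s)$ be a nonzero minor of size $R'$. In each variable, $\Delta\Delta'$ has degree at most $(n+1)r<q$. So it does not vanish at some point $(x_0,s_0)\in N\times k^\kappa$. Put $\mu_0:=\mu(x_0,s_0)$ and let $N'\subseteq N$ be the kernel of $B_{\mu_0}$. It has codimension $R'$ in $N$.

Let $L\colon N\oplus k^\kappa\to\Lambda$ be the derivative of $\mu(x,s)$ at $(x_0,s_0)$. The minors of size $R'+1$ of $B_{\mu(x,s)}$ vanish identically. By \S\ref{se:minors}, the image of $L$ therefore lies in $U'$.

Differentiating \eqref{eq:kernel} gives
\[
 B_{L(y,\sigma)}(x_0,\cdot)+B_{\mu_0}(y,\cdot)=0 .
\]
Thus $L(y,\sigma)=0$ forces $y\in N'$. In that case $\sigma$ is determined by $y$, since $\sigma\mapsto L(0,\sigma)=\sum_i\sigma_i\mu_i(x_0)$ is injective. Hence $\dim\ker L\le\dim N-R'$, and $L$ has rank at least $\kappa+R'$.
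\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
Take $N'$, $R'$ and $U'$ from Lemma~\ref{le:corank}, and put $u':=\dim U'$. Then $U_\lambda\subseteq U'$ and $u'\ge u+t+R'$.

Restrict the forms $Q_\mu$, $\mu\in U'$, to $N'\cap W_\lambda$. Their polar forms vanish there, and those with $\mu\in U_\lambda$ vanish altogether. By Lemma~\ref{le:squares}, their common zeros form a subspace $W'$ of codimension at most $u'-u$ in $N'\cap W_\lambda$. Since $U'$ vanishes on $W'$, stability gives
\[
 (R+m)+R'+(u'-u)+a\ \ge\ \theta u' .
\]
As $\theta>2$, we conclude that
\[
 R+m+a\ \ge\ u+(\theta-1)(u+t+R')-R'\ \ge\ \theta u+(\theta-1)t .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}\label{se:pf-count}

Let $S\subseteq\Lambda$ be the set of elements of type $\tau$. Since $S$ is finite, a generic affine subspace $A\subseteq\bar V$ of dimension $R$ has the following property. For each $\lambda\in S$, it meets $\bar N_\lambda$ in a single point $x_\lambda$, and $\dim T_\lambda(x_\lambda)=u+t$. Let $A_0$ be the direction of $A$. We will exhibit the points $(\lambda,x_\lambda)$ as isolated zeros of polynomial systems on $\bar\Lambda\times A$.

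\smallskip
\emph{Bilinear equations.} For $v\in\bar V$, the polynomial $(\mu,x)\mapsto B_\mu(x,v)$ has bidegree at most $(1,1)$ and vanishes at all the points $(\lambda,x_\lambda)$. At such a point, the common kernel of the differentials of these polynomials is
\[
 \{(\dot\mu,\dot x)\in\bar\Lambda\times A_0\mid B_{\dot\mu}(x_\lambda,\cdot)+B_\lambda(\dot x,\cdot)=0\} .
\]
The map $\dot x\mapsto B_\lambda(\dot x,\cdot)$ is an isomorphism from $A_0$ onto the annihilator of $\bar N_\lambda$. So the first projection identifies this kernel with $T_\lambda(x_\lambda)$. Consequently, $r+R-u-t$ generic choices of $v$ already cut it out, for all $\lambda\in S$ simultaneously.

\smallskip
\emph{Minors.} The minors of size $R+1$ of $B_\mu$ have bidegree $(R+1,0)$ and vanish on $S$. By \S\ref{se:minors}, their differentials at $\lambda$ cut out $\bar U_\lambda$, which has codimension $t$ in $T_\lambda(x_\lambda)$. We add $t$ generic linear combinations of these minors to our equations. The common kernel of the differentials at $(\lambda,x_\lambda)$ is now identified with $\bar U_\lambda$.

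\smallskip
\emph{Linear equations.} A uniformly random linear map $P\colon\Lambda\to k^u$ is injective on a given $u$--dimensional subspace with probability $\prod_{i=1}^u(1-q^{-i})\ge\gamma^{-1}$. So we can fix $P$ such that it is injective on $U_\lambda$ for all $\lambda$ in a subset $S'\subseteq S$ with $\#S\le\gamma\,\#S'$.

For $z\in k^u$, add the $u$ equations $P(\mu)=z$. We now have $r+R$ equations. At each point $(\lambda,x_\lambda)$ with $\lambda\in S'$ and $P(\lambda)=z$, they vanish and have linearly independent differentials. By \S\ref{se:bezout}, the number of these points is at most the coefficient of $X^rY^R$ in
\[
 (X+Y)^{r+R-u-t}\,\big((R+1)X\big)^t\,X^u ,
\]
which is $D(\tau)/\gamma$. Summing over $z$ proves the first assertion.

\smallskip
\emph{The second assertion.} We may assume that $m>0$. Replace $S$ by its subset where $Q_\lambda|_{N_\lambda}=0$. For a choice of $R$ rows and $R+1$ columns of the matrix of $B_\mu$, let $y(\mu)\in\bar V$ be the vector of signed maximal minors, supported on the chosen columns. It has degree $R$ in $\mu$. If $B_\lambda$ has rank $R$, then the vectors $y(\lambda)$ lie in $\bar N_\lambda$ and span it.

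The polynomials $Q_\mu(y(\mu))$ thus have bidegree $(2R+1,0)$ and vanish on $S$. Because $B_\lambda(y(\lambda),\cdot)=0$, their differentials at $\lambda$ are
\[
 \dot\mu\mapsto Q_{\dot\mu}(y(\lambda)) .
\]
For $\dot\mu\in\bar U_\lambda$, the form $Q_{\dot\mu}$ is additive on $\bar N_\lambda$. Inside $\bar U_\lambda$, these differentials therefore cut out $\bar U^0_\lambda$, which has codimension $m$. We add $m$ generic linear combinations of these polynomials, and repeat the previous step with $P\colon\Lambda\to k^{u-m}$. This gives the bound $D(\tau)(2R+1)^mq^{u-m}$. \qed

\section{Nonsingular zeros of stable systems}

\subsection{A criterion}

Let $Q$ be a system on $V=k^n$. The number of its zeros is $q^{n-r}\delta(V)$.

\begin{lemma}\label{le:crit}
The system $Q$ has a nonsingular zero if
\[
 \delta(V)\ >\ \Sigma:=\frac1{q-1}\sum_{\lambda\ne0}q^{-c(\lambda)}\,\delta(W_\lambda) .
\]
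\end{lemma}

\begin{proof}
A singular zero lies in $N_\lambda$ for at least $q-1$ nonzero values of $\lambda$. Being a zero, it lies in $W_\lambda$ for these values. The subspace $W_\lambda$ contains $q^{n-c(\lambda)-r}\delta(W_\lambda)$ zeros. Hence there are at most $q^{n-r}\Sigma$ singular zeros.
\end{proof}

By Proposition~\ref{pr:minimal}, it suffices to verify this criterion for $\theta$--stable systems with $\theta=n/(2r)$. We do so by applying Section~\ref{se:rank} to $Q$ and to its restrictions.

\subsection{Proof of Theorem~\ref{th:A}}\label{se:exact}

Setting superfluous variables equal to zero, we may assume that $n=4r+1$. By induction on $r$ we have $q\ge3^{r+5}\ge(15r+10)^2$. In particular $q>(n+1)r$ and $\gamma<1.01$.

Let $\varphi:=(1+\sqrt5)/2$ and $\Phi:=\varphi^{2r+1}$. Put
\[
 \xi_1:=\varphi\e,\qquad\xi_2:=\frac{(n+1)\e}{\varphi},\qquad\xi_3:=\frac{(2n+1)\e}{\varphi} .
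\]
Then $\xi:=\xi_1+\xi_2+\xi_3\le\frac12(15r+10)\e\le\frac12$. Therefore
\begin{equation}\label{eq:geom}
 \sum_{i,t,m\ge0}\xi_1^i\xi_2^t\xi_3^m\ \le\ \frac1{1-\xi}\ \le\ 1+2\xi\ \le\ 2 .
\end{equation}

Consider the restriction of $Q$ to a subspace $W$ of codimension $a$. Let $(R,m,u,t)$ be the type of some $\lambda\ne0$ with respect to this restriction. Since $\theta>2$ and $u\ge1$, Theorem~\ref{th:ineq} shows that
\begin{equation}\label{eq:i}
 R+m+a=2u+t+1+i
\end{equation}
for an integer $i\ge0$. With $j:=r-u-t$, the weight satisfies
\[
 w(\tau)\le\gamma\,q^{a/2}\,\e^{1+t+i}\,(n+1)^t\binom{R+j}{j} .
\]
Fix $(i,t,m)$. Then the type is determined by $j$, and $M:=R+2j=2r+1+i-t-m-a$ does not depend on $j$. The sum $\sum_j\binom{M-j}{j}$ is the Fibonacci number $F_{M+1}\le\varphi^M$. So the types with given $(i,t,m)$ have total weight at most
\begin{equation}\label{eq:fib}
 \gamma\,q^{a/2}\,\Phi\e\ \xi_1^i\,\xi_2^t\,\varphi^{-m} .
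\end{equation}
We combine this with Corollary~\ref{co:weight} and Lemma~\ref{le:gauss} in three ways.

\smallskip
\emph{The density on $V$.} Here $a=0$. If $R$ is even, then \eqref{eq:i} excludes $(i,t,m)=(0,0,0)$. Thus \eqref{eq:geom} gives
\[
 |\delta(V)-1|\ \le\ 2\gamma\,\Phi\e\,\xi\ \le\ \frac{\gamma\varphi}{243}\,(15r+10)\Big(\frac78\Big)^r ,
\]
where we used $\varphi^2/3<7/8$. The sequence $(15r+10)(7/8)^r$ is largest at $r=7$, where it is less than $46$. Hence $\delta(V)>2/3$.

\smallskip
\emph{The density on a proper subspace.} For $a\ge1$ we have $q^{a/2}\Phi\e\ge\Phi>4$, and so
\[
 \delta(W)\ \le\ 1+2\gamma\,q^{a/2}\Phi\e\ \le\ 3\,q^{a/2}\Phi\e .
\]
This applies to $W_\lambda$ for every $\lambda\neq0$, since $c(\lambda)\ge\theta u>0$.

\smallskip
\emph{The singular zeros.} Using \eqref{eq:fib} with $a=0$ and $\sum_m\varphi^{-m}=\varphi^2$, we get
\[
 \sum_{\lambda\ne0}\e^{c(\lambda)}\ \le\ 2\gamma\varphi^2\,\Phi\e\ \le\ 6\,\Phi\e .
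\]
Since $\Phi\le q/150$, it follows that
\[
 \Sigma\ \le\ \frac{3\,\Phi\e}{q-1}\sum_{\lambda\ne0}\e^{c(\lambda)}\ \le\ \frac{18\,\Phi^2}{q(q-1)}\ <\ \frac1{100} .
\]
So $\delta(V)>\Sigma$, and Lemma~\ref{le:crit} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:B}}\label{se:poly}

Put $\eta:=\frac12-\frac1\theta$, so that $0<\eta<\frac12$. The hypothesis reads $q^\eta\ge3n$. As $n\ge5$, it implies $q\ge225$, $q>(n+1)r$ and $(2n+1)\e\le1$. It also gives
\begin{equation}\label{eq:ratios}
 rq^{-\eta}\le\tfrac1{12},\qquad(n+1)\e\le\tfrac25,\qquad q^{-\eta}\le\tfrac1{15} .
\end{equation}

Consider again the restriction of $Q$ to a subspace $W$ of codimension $a$. Let $\Omega(W)$ be the sum of the weights of those types that occur for nonzero $\lambda$. By Corollary~\ref{co:weight} and Lemma~\ref{le:gauss},
\[
 |\delta(W)-1|\le\Omega(W)\qquad\text{and}\qquad\sum_{\lambda\ne0}\e^{c(\lambda)}\le\Omega(V) .
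\]

Since $u\ge1$, we have $\binom{R+r-u-t}{R}\le r^R$. Moreover, Theorem~\ref{th:ineq} implies
\[
 u\ \le\ \frac{R+m+a}{\theta}-\frac t2 .
\]
Summing first the geometric series in $u$, we obtain
\[
 \Omega(W)\ \le\ \frac q{q-2}\,q^{a/\theta}\sum_{R,t,m\ge0}\big(rq^{-\eta}\big)^R\big((n+1)\e\big)^tq^{-\eta m}\ \le\ 2\,q^{a/\theta} .
\]
The last step uses \eqref{eq:ratios} and $\frac{225}{223}\cdot\frac{12}{11}\cdot\frac53\cdot\frac{15}{14}<2$. In particular, $\delta(W)\le3q^{a/2}$.

For $W=V$ we have $R+m\ge\theta u>u\ge m$, so only the terms with $R\ge1$ occur. Hence $\Omega(V)\le1/6$, and
\[
 \delta(V)\ \ge\ \frac56\ >\ \frac{3\,\Omega(V)}{q-1}\ \ge\ \Sigma .
\]
We conclude with Lemma~\ref{le:crit}. \qed

\subsection{Example: stable systems with only singular zeros}\label{se:example}

We finally show that stability alone cannot give a threshold independent of $r$.

\begin{prop}\label{pr:example}
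Let $q$ be any prime power, $r=q^3+1$ and $n=4r+1$. There is an $\frac n{2r}$--stable system on $k^n$ all of whose zeros are singular.
\end{prop}

\begin{proof}
Identify $k^6$ with $\F_{q^3}^2$, and let $L_1,\ldots,L_r$ be its lines over $\F_{q^3}$. They cover $k^6$ and are pairwise complementary. Let $C_j$ be the pullback to $k^6$ of the form $y_1y_2+y_3^2$ on $k^6/L_j\simeq k^3$. Fix an anisotropic binary form $H$ and put
\[
 Q_j:=H(x_j)+C_j(z),\qquad x_1,\ldots,x_r\in k^2,\quad z\in k^6 .
\]
These forms involve $2r+6\le n$ variables, and we regard them as forms on $k^n$.

At any zero we have $z\in L_j$ for some $j$. Then $C_j(z)=0$, so $x_j=0$, and the differential of $Q_j$ vanishes. Thus every zero is singular.

Now let $U$, of dimension $u\ge1$, vanish on $W$. It suffices to show that $\codim W\ge2u+1$, because $\frac n{2r}u\le2u+\frac12$. Take a reduced echelon basis of $U$, with set of pivots $J$. The corresponding forms are $H(x_j)+G_j$ for $j\in J$, where
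\[
 G_j=C_j(z)+\sum_{i\notin J}\alpha_{ji}\big(H(x_i)+C_i(z)\big) .
\]
Since $H$ is anisotropic, $W$ meets the coordinate space of the variables $(x_j)_{j\in J}$ trivially. So $\codim W\ge2u$. If equality holds, then $W$ is a graph over the remaining variables, and each $G_j$ can be written in two linear forms.

This is impossible. If at least two of the $\alpha_{ji}$ are nonzero, then $G_j|_{z=0}$ has rank at least four. Otherwise, choose $i\ne j$ such that $\alpha_{ji'}=0$ for all $i'\notin J\cup\{i\}$. On the subspace where all the $x$--variables vanish and $z\in L_i$, the form $G_j$ is equivalent to $y_1y_2+y_3^2$, which needs three linear forms.
\end{proof}

\begin{remark}
Let $q$ be odd and keep only $r$ of these forms, where $3\le r\le q^3+1$. The resulting system on $k^{4r+1}$ is still $\frac{4r+1}{2r}$--stable. A combination of $s$ of the forms has rank at most $2s+6$, so
\[
 \sum_\lambda|b(\lambda)|\ \ge\ q^{-3}\Big(2-\frac1q\Big)^r .
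\]
An exponential factor in the bound for this sum is therefore unavoidable.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition~\ref{pr:minimal}}

We view an $r$--tuple of quadratic forms in $n$ variables as a column vector $F$. A pair $(A,C)\in\GL_n\times\GL_r$ transforms it into $C\,(F\circ A)$.

\begin{lemma}\label{le:inv}
For $n\ge r$, there is a nonzero homogeneous $\SL_n\times\SL_r$--invariant polynomial $I(F)$ of positive degree, with integer coefficients.
\end{lemma}

\begin{proof}
Choose linear forms $\ell_1,\ldots,\ell_n$ on $\C^r$, any $r$ of which are independent. Define $F$ by $\sum_i\lambda_iF_i=\sum_j\ell_j(\lambda)x_j^2$. The determinant of this quadratic form is $\prod_j\ell_j(\lambda)$, and it is unchanged by $\SL_n$.

For $g\in\SL_r(\C)$, apply Hadamard's inequality to each choice of $r$ of the forms $\ell_j\circ g$. Multiplying these inequalities bounds $\prod_j\|\ell_j\circ g\|$ away from zero, uniformly in $g$. By compactness of the unit sphere, the polynomial $\prod_j(\ell_j\circ g)$ then stays away from zero too. So the closure of the orbit of $F$ does not contain the origin. For a reductive group, invariants separate disjoint closed invariant sets \cite[Chapter~1, \S2]{MFK}. Hence a nonzero homogeneous invariant of positive degree exists. The space of invariants is defined over $\Q$, so we may take its coefficients to be integers.
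\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:minimal}]
Let $F$ have no nontrivial zero in $K^n$. This is an open condition, since $\cO^n\setminus\varpi\cO^n$ is compact. So we may assume that $I(F)\ne0$. If $I$ has degree $d$, then
\[
 I\big(C\,(F\circ A)\big)^{nr}=\det(A)^{2rd}\det(C)^{nd}\,I(F)^{nr} .
\]
Therefore the integer
\begin{equation}\label{eq:potential}
 2r\val(\det A)+n\val(\det C)
\end{equation}
is bounded below on the nonempty set of pairs $(A,C)$ over $K$ for which $C\,(F\circ A)$ has coefficients in $\cO$. Choose a minimizing pair, and let $Q$ be the system over $k$ obtained by reduction. By Hensel's lemma, a nonsingular zero of $Q$ would give a nontrivial zero of $F$. So all the zeros of $Q$ are singular.

Suppose that $U$, of dimension $u$, vanishes on $W$, of codimension $c$. After acting by $\GL_n(\cO)\times\GL_r(\cO)$, the first $u$ forms vanish modulo $\varpi$ on $\{x_1=\cdots=x_c=0\}$. Multiply $x_1,\ldots,x_c$ by $\varpi$ and divide these $u$ forms by $\varpi$. The coefficients remain in $\cO$, and \eqref{eq:potential} changes by $2rc-nu$. Minimality gives $c\ge\frac n{2r}u$, as required.
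\end{proof}

\end{document}
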